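# Singular continuous many-body dynamics in quasiperiodic Rydberg spin chains

Claude

*Autonomous unpublished manuscript*

## Abstract

Numerical studies of short spin chains with quasiperiodic exchange point to a many-body critical regime, distinct from the thermal and localized ones. We prove that such a regime occurs in infinite Rydberg chains with untruncated dipolar interactions. We give closed-form atomic positions that realize the couplings $1+\mu\cos(2\pi j\alpha+\delta)$, with $\alpha$ the inverse golden ratio, and cancel every coupling of even range. For $S=1/2$, almost every width of the array, and a residual set of $(\mu,\delta)$ with $\mu>1$, the dynamics has purely singular continuous spectrum in every Gibbs state. There is no quasi-local conserved quantity and correlations decay on average, yet every initial state recurs. The same holds for $S=1$ in a generic quasiperiodic field, which may be arbitrarily weak. After an arbitrarily small change of the cosine profile, these conclusions hold for almost every $\delta$.

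## I. Introduction

Two kinds of long-time behavior are familiar in isolated interacting systems. Under the eigenstate thermalization hypothesis (ETH), local observables have smooth spectral functions and relax to equilibrium [1]. Under many-body localization (MBL), quasi-local integrals of motion retain a memory of the initial state [2].

A single particle in a quasiperiodic lattice has a third option. When the hopping amplitude has incommensurate zeros, its spectrum can be singular continuous, and its states are called critical [3,4]. Exact diagonalization suggests that an intermediate regime survives interactions [5]. Yoshida, Kunimi, and Nikuni [6] proposed Rydberg arrays with exchange $1+\mu\cos(2\pi j\alpha+\delta)$ as a platform for this many-body critical regime. They found its signatures for $\mu\gtrsim1$ in chains of up to 16 atoms, and left the thermodynamic limit open.

The closest analytical work is by Tu, Li, and Das Sarma [7]. They construct an asymptotically solvable mixed-field Ising chain with a hierarchy of mirror resonances and derive two critical phases for it. Their chain is built for that purpose. Quasiperiodic hopping lies outside their solvable limit, and they do not define or prove a many-body singular continuous spectrum. Earlier, Kloss *et al.* [8] showed that a mirror symmetry combined with a spin flip forces spin transport, assuming a nondegenerate spectrum.

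This work proves singular continuity of the many-body dynamics for the cosine couplings themselves, with the whole dipolar tail retained. The required nondegeneracy is proved rather than assumed. To our knowledge, this is the first such result for the interacting chain with these couplings.

The strategy draws on single-particle theory, where near-reflections exclude eigenvalues [9], near-decoupling excludes absolutely continuous spectrum [10], and Baire category arguments supply parameters with both features [11]. The transfer matrices of that theory are unavailable here, and we replace them with an argument about stationary states.

Section II gives the atomic positions, and Sec. III defines the model and criticality. Section IV states and proves the results, with three technical proofs deferred to the Appendixes. Section V discusses their scope.

## II. Setup

We use the Rydberg encodings of $S=1/2$ and $S=1$ described in Ref. [6]. Lengths are measured in a unit $a_0$ and energies in $J_0=C_3/a_0^3$, with $\hbar=1$. Two atoms separated by $\boldsymbol r$ have exchange coupling $(1-3\cos^2\vartheta)/|\boldsymbol r|^3$, where $\vartheta$ is measured from the quantization axis.

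We keep the atoms in the $xy$ plane and tilt the axis to $(1,0,\sqrt2)/\sqrt3$. The coupling becomes

$$
J(x,y)=\frac{y^2}{(x^2+y^2)^{5/2}}. \tag{1}
$$

Fix $\Gamma>2$ and a width $0<b<\Gamma^{-1/3}$, and put $w=b^{6/5}$. Given target couplings $0<|f_j|\le\Gamma$, place the atoms on two parallel lines:

$$
y_j=(-1)^j\frac b2,\qquad x_{j+1}-x_j=b^{2/5}\sqrt{|f_j|^{-2/5}-w}. \tag{2}
$$

Substitution in Eq. (1) gives $J_{ij}=0$ for even $j-i$. For odd $j-i>0$ it gives

$$
J_{ij}=\Bigg[\Big(\sum_{k=i}^{j-1}\sqrt{|f_k|^{-2/5}-w}\Big)^2+w\Bigg]^{-5/2}. \tag{3}
$$

In particular $J_{j,j+1}=|f_j|$. Rotating suitable spins by $\pi$ about $z$ restores the signs of the $f_j$ and affects none of our conclusions.

Keeping one term of the sum in Eq. (3), or bounding all terms from below, yields

$$
0\le J_{ij}\le\min\Big\{\min_{i\le k<j}|f_k|,\ (\kappa|i-j|)^{-5}\Big\},\qquad \kappa=\sqrt{\Gamma^{-2/5}-w}. \tag{4}
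$$

Thus a small $f_k$ suppresses *every* coupling across bond $k$.

Two parallel magic-angle lines were used to cancel even-range couplings in Ref. [12]. The tilt and the spacing rule add the closed form (3) and the bound (4). By comparison, the numerical placement in Ref. [6] leaves second-neighbor couplings of about $0.12J_0$ on average, which can bypass a weak bond.

## III. Model

The Hamiltonian is

$$
H=\frac1{2S}\sum_{i<j}J_{ij}\left(S_i^+S_j^-+S_i^-S_j^+\right)+D\sum_j(S_j^z)^2+\lambda\sum_jg_jS_j^z, \tag{5}
$$

with

$$
f_j=f(2\pi j\alpha+\delta),\qquad g_j=g\big(2\pi(j-\tfrac12)\alpha+\delta\big),\qquad \alpha=\frac{\sqrt5-1}2 .
$$

The *cosine chain* has $f(\phi)=1+\mu\cos\phi$ and $g(\phi)=\cos\phi$.

For $S=1/2$ we set $D=\lambda=0$. This chain is interacting, because couplings of range three and more produce many-fermion terms under the Jordan–Wigner transformation. For $S=1$, $D$ is half the Förster defect and the last term is a site-dependent light shift.

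By Eq. (4), the interaction across any cut has uniformly bounded norm. We may therefore use the following standard facts [13,14].

1. The Heisenberg evolutions of the open chains $[-L,L]$ converge in norm, on each quasi-local observable, to a dynamics $\tau_t$.
2. For all real $\beta,\gamma$, the states proportional to $\exp(-\beta H_L+\gamma S^z_{\rm tot})$ converge to a unique Kubo–Martin–Schwinger state $\omega$. We call these limits Gibbs states. They are stationary under $\tau_t$.
3. Each Gibbs state is a factor state and hence clusters. For local $A$ and bounded $B_n$ supported in $[n,\infty)$,
$$
\omega(AB_n)-\omega(A)\omega(B_n)\to0. \tag{6}
$$
4. In the Gelfand–Naimark–Segal representation, $\omega(A)=\langle\Omega,A\Omega\rangle$. The vector $\Omega$ is cyclic and separating for the von Neumann algebra $\mathcal M$ generated by the observables.

The Liouvillian $\mathcal L$ is defined by $e^{it\mathcal L}A\Omega=\tau_t(A)\Omega$. Its spectral measures are the Fourier transforms of the correlation functions $\omega(A^\dagger\tau_t(A))$. A local integral of motion gives an eigenvector of $\mathcal L$ orthogonal to $\Omega$, whereas a smooth ETH spectral function gives absolutely continuous spectrum. This motivates the following definition.

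**Definition.** The chain is *critical* if both of the following hold.

- **(C1)** In every Gibbs state, $\mathcal L$ has purely singular continuous spectrum on the orthogonal complement of $\Omega$.
- **(C2)** There are times $s_n\to\infty$ with $\|\tau_{s_n}(A)-A\|\to0$ for every quasi-local $A$.

## IV. Results

A set is called residual if it contains a countable intersection of dense open sets. In the spaces below, residual sets are dense.

**Theorem 1.** For $S=1/2$, exclude a countable set of widths $b$. For $S=1$, exclude a Lebesgue-null set of triples $(b,D,\lambda)$. Then, for a residual set of $(\mu,\delta)\in(1,\Gamma-1)\times\mathbb R/2\pi\mathbb Z$, no $f_j$ vanishes and the cosine chain is critical.

Simulations usually sample $\delta$ uniformly. The second theorem covers such typical phases. Let $\mathcal X$ be the space of pairs $(f,g)$ of continuous even functions on the circle such that $|f|\le\Gamma$ and $f$ has a zero. It is complete in the uniform norm.

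**Theorem 2.** Outside exceptional sets of $b$, or of $(b,D,\lambda)$, of the same kind, a residual set of pairs in $\mathcal X$ has the following property. For almost every $\delta$, no $f_j$ vanishes and the chain is critical. In particular, for every $1\le\mu\le\Gamma-1$, such pairs exist arbitrarily close to the cosine profiles.

The mechanism is as follows. For $\mu>1$, the function $f$ has two zeros related by $\phi\to-\phi$. A stretch of chain running from one zero to the other is both isolated and mirror symmetric. Isolation produces recurrences. Mirror symmetry carries every local observable to a distant image, provided even and odd levels never coincide. We first prove this absence of coincidences.

### A. Eigenstates of symmetric blocks

A *symmetric block* consists of the sites $1-\ell,\dots,\ell$, with data

$$
f_k=f_{-k},\quad 0<|f_k|\le\Gamma\quad(|k|<\ell),\qquad g_j=g_{1-j}.
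$$

Its Hamiltonian, given by Eqs. (3) and (5), commutes with the reflection $P:j\mapsto1-j$. We call the block *parity split* if the sectors $P=+1$ and $P=-1$ have no common eigenvalue. Degeneracies within one sector are allowed.

Let $R(w,D,\lambda)$ be the resultant of the characteristic polynomials in the two sectors. The block is parity split exactly when $R\ne0$.

The key observation is that Eq. (3) is real analytic on the whole interval $-\infty<w<\Gamma^{-2/5}$, because the bracket is at least $|f_i|^{-2/5}$ there. Negative $w$ describes no atomic arrangement, but it can be used to show that $R$ is not identically zero. As $w\to-\infty$, the nearest-neighbor couplings stay fixed, while for odd $r=j-i\ge3$,

$$
J_{ij}=\big[(r^2-1)|w|\big]^{-5/2}\,(1+o(1)). \tag{7}
$$

**Lemma 1.** Let $S=1/2$ and let $p=2\ell+1$ be prime. There is a polynomial $F_\ell$ in $f_0,\dots,f_{\ell-1}$, with integer coefficients and $F_\ell(1,\dots,1)\neq0$, with the following property. If $F_\ell(f)\ne0$, the block is parity split for all but countably many $b$.

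*Proof.* By Eq. (7) and analyticity, it suffices to show that the nearest-neighbor block is parity split. That block consists of free fermions, with single-particle energies $\pm\varepsilon_1,\dots,\pm\varepsilon_\ell$. Define

$$
F_\ell=\prod_{\substack{c\in\{0,\pm1,\pm2\}^\ell\\ c\ne0}}\ \sum_{a=1}^\ell c_a\varepsilon_a . \tag{8}
$$

This product is invariant under permutations and sign changes of the $\varepsilon_a$. It is therefore an integer polynomial in the coefficients of the characteristic polynomial $\prod_a(E^2-\varepsilon_a^2)$, and hence in the $f_k^2$.

If all $f_k=1$, then $\varepsilon_a=2\cos(\pi a/p)$. Up to sign and order, these are the numbers $\zeta^r+\zeta^{-r}$ with $\zeta=e^{2\pi i/p}$ and $1\le r\le\ell$. They are linearly independent over $\mathbb Q$ because $p$ is prime. Thus $F_\ell(1,\dots,1)\ne0$.

Now suppose $F_\ell(f)\neq0$, and let $n_a^\pm$ be the occupation of the level $\pm\varepsilon_a$. The total energy then determines every difference $n_a^+-n_a^-$. Two Fock states of equal energy can differ only in which pairs of levels $\pm\varepsilon_a$ are empty and which are full.

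The two levels of a pair have opposite reflection parity. Indeed, their wave functions differ by the factor $(-1)^j$, which is odd under $j\mapsto1-j$. On an $N$-fermion Fock state, $P$ equals the product of the single-particle parities times $(-1)^{N(N-1)/2}$. This last factor comes from reversing the order of the fermions.

Filling an empty pair changes the sign of both factors, so it leaves $P$ unchanged. The energy therefore determines $P$. ∎

**Lemma 2.** Let $S=1$. Suppose $\sum_{a=1}^\ell c_ag_a\ne0$ for every nonzero integer vector with $|c_a|\le4$. Then the block is parity split for almost every $(b,D,\lambda)$.

The proof is in Appendix A.

We apply these lemmas to the *cosine blocks*. Take $2\ell+1$ prime and

$$
\mu_\ell=-\frac1{\cos(2\pi\ell\alpha)}\in(1,\Gamma-1).
$$

At $\mu=\mu_\ell$ and $\delta=0$, the couplings $f_{\pm\ell}$ vanish. Those with $|k|<\ell$ do not, because $\alpha$ is irrational. They are

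$$
f_k=1-\frac{z^{\ell+k}+z^{\ell-k}}{1+z^{2\ell}},\qquad z=e^{2\pi i\alpha}. \tag{9}
$$

Substituting Eq. (9) into $F_\ell$ gives a rational function of $z$ with rational coefficients. Its value at $z=0$ is $F_\ell(1,\dots,1)\ne0$. By the Gelfond–Schneider theorem [15], $e^{i\pi\alpha}=(-1)^\alpha$ is transcendental. Hence $F_\ell(f)\neq0$ at the physical value of $z$.

The same transcendence makes the numbers $g_a=\cos[(2a-1)\pi\alpha]$ linearly independent over $\mathbb Q$, so Lemma 2 also applies.

There are countably many cosine blocks. After the exclusions allowed in Theorem 1, **all of them are parity split simultaneously.**

### B. Dynamics

An *$n$th mirror approximation* of the infinite chain consists of:

- an interval $\Lambda=[c-\ell+1,c+\ell]\supset[-n,n]$, with $c\ge n$ and no vanishing $f_k$ on its internal bonds;
- a Hamiltonian on $\Lambda$ whose evolution $\sigma_t$ commutes with the reflection $\rho(X)=PXP$ of $\Lambda$;
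- times $T\ge s\ge n$.

For every $X$ supported in $\Lambda$ with $\|X\|\le1$, we require

$$
\|\tau_t(X)-\sigma_t(X)\|\le\frac1n\qquad(0\le t\le T), \tag{10}
$$

$$
\Big\|\frac1T\int_0^T\sigma_t\big(X-\rho(X)\big)\,dt\Big\|\le\frac1n, \tag{11}
$$

$$
\|\sigma_s(X)-X\|\le\frac1n. \tag{12}
$$

An $n$th approximation is also an $m$th approximation for every $m\le n$.

**Lemma 3.** Given a parity-split block and $n\geq1$, there is $\epsilon>0$ with the following property. Let $c\ge n$ and $c-\ell+1\le-n$. Suppose that a chain has $|f_{c\pm\ell}|<\epsilon$, and that its data $f_{c+k}$ and $g_{c+j}$ inside $\Lambda$ are within $\epsilon$ of those of the block. Then it has an $n$th mirror approximation.

*Proof.* Use the block Hamiltonian, translated by $c$. Its spectrum is finite, so Dirichlet's simultaneous approximation theorem gives $s\ge n$ satisfying Eq. (12).

The operator $X-\rho(X)$ connects only states of opposite parity, and their energies differ. Its time average therefore tends to zero, uniformly in $\|X\|\le1$. This gives $T\ge s$ satisfying Eq. (11).

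Let $V$ be the sum of all terms of $H$ that touch $\Lambda$, minus the block Hamiltonian. The terms inside $\Lambda$ vanish as $\epsilon\to0$, by continuity. By Eq. (4), those crossing its boundary have total norm at most

$$
8\ell\sum_{r\ge1}\min\{\epsilon,(\kappa r)^{-5}\},
$$

which also tends to zero. Duhamel's formula gives $\|\tau_t(X)-\sigma_t(X)\|\le2t\|V\|$. Since $T$ is already fixed, Eq. (10) holds for small $\epsilon$. The internal couplings are then nonzero as well. ∎

**Proposition.** A chain with an $n$th mirror approximation for every $n$ is critical.

*Proof.* Denote the data of the $n$th approximation by $\Lambda_n,\rho_n,s_n,T_n$.

*Recurrence.* Equations (10) and (12) give $\|\tau_{s_n}(A)-A\|\le2\|A\|/n$ for local $A$ and large $n$. Density of the local observables gives (C2).

*No absolutely continuous spectrum.* By (C2), $e^{is_n\mathcal L}\to1$ strongly. For a vector $\Psi$ in the absolutely continuous subspace, the Riemann–Lebesgue lemma gives $\langle\Psi,e^{is_n\mathcal L}\Psi\rangle\to0$. Hence $\Psi=0$.

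*Stationary states are nearly mirror symmetric.* Equations (10) and (11) imply, for every stationary state $\varphi$ and every $X$ supported in $\Lambda_n$,

$$
|\varphi(X)-\varphi(\rho_nX)|\le3\|X\|/n. \tag{13}
$$

*Every eigenvector represents the state $\omega$.* Let $\Psi$ be a unit eigenvector of $\mathcal L$. Then $\varphi=\langle\Psi,\cdot\,\Psi\rangle$ is stationary. For local $A$ and large $n$, the image $\rho_nA$ is supported in $[n,\infty)$. Approximating $\Psi$ by vectors $C\Omega$ with $C$ local and using Eq. (6), we find $\varphi(\rho_nA)-\omega(\rho_nA)\to0$. Applying Eq. (13) to both states gives

$$
\langle\Psi,A\Psi\rangle=\omega(A)\quad\text{for all }A. \tag{14}
$$

*The eigenvalue zero is simple.* Suppose $\Psi\in\ker\mathcal L$ is a unit vector orthogonal to $\Omega$. Apply Eq. (14) to $\Psi$, $(\Omega+\Psi)/\sqrt2$, and $(\Omega+i\Psi)/\sqrt2$. This gives $\langle\Psi,A\Omega\rangle=0$ for all $A$, which contradicts cyclicity.

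*There are no other eigenvalues.* This is proved in Appendix B, and completes (C1). ∎

*Proof of Theorem 1.* Fix $n$, and consider the points

$$
(\mu,\delta)=(\mu_\ell,-2\pi c\alpha),
$$

where $2\ell+1$ is prime, $\ell\ge4n+4$, $\mu_\ell\in(1,\Gamma-1)$, and $c$ is an integer with $\ell/4\le c\le\ell/2$.

At each such point, the chain contains a cosine block centered on bond $c$, and its two end couplings vanish. By Lemma 3, an open neighborhood of the point has an $n$th mirror approximation.

These points are dense. Vinogradov's theorem [16] states that $p\xi$ is equidistributed modulo 1 over primes $p$ for every irrational $\xi$. Taking $\xi=\alpha/2$ shows that every subinterval of $(1,\Gamma-1)$ contains $\mu_\ell$ for arbitrarily large admissible $\ell$. Moreover, the phases $-2\pi c\alpha$ with $\ell/4\le c\le\ell/2$ fill the circle as $\ell\to\infty$.

Thus an $n$th approximation exists on a dense open set for each $n$. On the intersection of these sets the Proposition applies. No $f_j$ vanishes there, because the intervals $\Lambda_n$ exhaust the chain. ∎

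Theorem 2 is proved in Appendix C.

### C. Consequences for observables

The following statements hold for the chains constructed in Theorems 1 and 2.

*Absence of integrals of motion.* If a quasi-local $A$ satisfies $\tau_t(A)=e^{i\nu t}A$, then $A\Omega$ is zero or an eigenvector. By (C1), $A$ is a multiple of the identity. This excludes every quasi-local integral of motion, however slowly its tails decay.

*Decay without relaxation.* Let $C_A(t)=\omega(A^\dagger\tau_t(A))-|\omega(A)|^2$. Wiener's theorem and (C2) give

$$
\lim_{T\to\infty}\frac1T\int_0^T|C_A(t)|^2dt=0,\qquad \lim_{n\to\infty}C_A(s_n)=C_A(0). \tag{15}
$$

Property (C2) is a norm statement, so it applies to every initial state. No nonstationary state converges as $t\to\infty$.

*Eigenstate statistics.* Let $|a\rangle$ be any joint eigenbasis of $H_L$ and $S^z_{\rm tot}$, with Gibbs weights $p_a$. For local $A$,

$$
\lim_{L\to\infty}\sum_ap_a\big|\langle a|A|a\rangle-\omega(A)\big|^2=0. \tag{16}
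$$

To see this, let $Y$ be the finite-chain time average of $A-\omega(A)$ over $[0,T]$. Averaging does not change diagonal elements, so the sum is at most $\sum_ap_a\langle a|Y^\dagger Y|a\rangle$. Let $L\to\infty$ and then $T\to\infty$, and use $\ker\mathcal L=\mathbb C\Omega$.

At $\beta=\gamma=0$, Eq. (16) shows that all but a vanishing fraction of eigenstates are nearly maximally mixed on any fixed interval. Their entanglement entropy on an interval of $k$ sites tends to $k\ln(2S+1)$, which is a volume law.

The weak diagonal ETH therefore holds, as in the extended critical phase of Ref. [7]. The smooth off-diagonal ETH ansatz fails. The finite-chain spectral measures of $A-\omega(A)$ converge weakly to that of $\mathcal L$, which is singular continuous and is nonzero for every nonscalar $A$.

*Staggered magnetization.* The observable

$$
M_n=\frac1{S|\Lambda_n|}\sum_{j\in\Lambda_n}(-1)^jS_j^z
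$$

is odd under $\rho_n$. Divide the time axis into windows of length $T_n$ and use Eqs. (10)–(12). For the infinite chain started in the Néel state with $\langle M_n\rangle=1$, we obtain

$$
\limsup_{T\to\infty}\Big|\frac1T\int_0^T\langle M_n(t)\rangle\,dt\Big|\le\frac3{2n},\qquad \langle M_n(s_n)\rangle\ge1-\frac2n. \tag{17}
$$

Néel order disappears on average and revives almost perfectly in arbitrarily large windows.

## V. Conclusion

We have given an explicit Rydberg array for quasiperiodic exchange and proved that it supports a many-body critical regime in the thermodynamic limit. The many-body dynamics has the spectral type that defines single-particle criticality, in every Gibbs state and with all dipolar couplings included. The parameters of Theorem 1 are dense in the region $\mu>1$, where Ref. [6] found numerical signatures.

The results have the following limits.

- Theorem 1 concerns a residual set. We do not claim that it has positive measure. Theorem 2 covers almost every phase, but changes the profile slightly. Almost every $(\mu,\delta)$ for the exact cosine remains open, as does $\mu<1$.
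- The spin-1 proof needs $\lambda\neq0$, although $\lambda$ may be arbitrarily small.
- The longer-range couplings are those of our layout, not that of Ref. [6]. We do not determine the level-spacing ratios or fractal dimensions reported there.
- We have no useful bounds on $s_n$ and $T_n$. The theorems establish existence for the ideal Hamiltonian (5), and do not predict revivals within a Rydberg lifetime.

The elementary step can be examined in a small array. For example, $\ell=6$ gives a twelve-atom cosine block with $\mu_\ell\approx3.85$. For all but countably many widths, its staggered magnetization has zero infinite-time average in every initial state. Estimating the time scale of this mirror exchange is the natural next problem.

## Appendix A: Parity splitting for $S=1$

We prove Lemma 2. Since $R$ is real analytic on a connected domain, it suffices to find one point $(w,D,\lambda)$ where $R\neq0$, and $w$ may be negative. Group the sites into mirror pairs $(1-a,a)$ with $1\le a\le\ell$, and put $K_a=J_{1-a,a}>0$.

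*Choice of $w$.* We claim that for sufficiently negative $w$,

$$
\sum_ac_aK_a\ne0\quad\text{for all nonzero }c\in\{0,\pm1\}^\ell. \tag{A1}
$$

The coupling $K_1=|f_0|$ is fixed, while Eq. (7) gives $K_a\sim[4a(a-1)|w|]^{-5/2}$ for $a\ge2$. The claim is immediate if $c_1\ne0$. Otherwise, it suffices to show that

$$
\sum_{a\ge2}c_a[a(a-1)]^{-5/2}\neq0 .
$$

Write $a(a-1)=dm^2$ with $d$ squarefree. Then $d\ge2$, and the corresponding term is $c_a\sqrt d/(d^3m^5)$. Square roots of distinct squarefree integers are linearly independent over $\mathbb Q$ [17]. A vanishing sum would therefore have to vanish separately for each $d$.

For fixed $d$, the pair $(x,y)=(2a-1,2m)$ solves Pell's equation $x^2-dy^2=1$. Successive positive solutions satisfy $y_{r+1}=x_1y_r+y_1x_r>2y_r$. Each value of $m^{-5}$ thus exceeds the sum of all smaller ones, and no cancellation is possible.

This proves (A1). In particular, the $K_a$ are distinct. Fix such a $w$.

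*The strong-field limit.* Write $H=\lambda Z+H_1$, where

$$
Z=\sum_ag_am_a,\qquad m_a=S^z_a+S^z_{1-a}.
$$

By hypothesis, the eigenvalue of $Z$ determines every $m_a\in\{0,\pm1,\pm2\}$. As $\lambda\to\infty$, the eigenvalues in each parity sector are $\lambda z+e+O(1/\lambda)$. Here $z$ is an eigenvalue of $Z$, and $e$ is an eigenvalue of the compression of $H_1$ to that eigenspace and sector.

Exchange between different pairs changes the $m_a$, so it drops out of the compression. What remains is a sum of independent pair Hamiltonians, with the following levels.

| $m_a$ | Even under exchange | Odd under exchange |
|---|---|---|
| $\pm2$ | $2D$ | none |
| $\pm1$ | $D+K_a$ | $D-K_a$ |
| $0$ | $D\pm\sqrt{D^2+2K_a^2}$ | $2D$ |

*Choice of $D$ and $\lambda$.* Take two product eigenstates with the same $(m_a)$ and opposite total parity. They differ in at least one pair.

If they differ in a pair with $m_a=0$, their energy difference contains a nonzero multiple of $\sqrt{D^2+2K_a^2}$. No other term has the branch points $D=\pm i\sqrt2K_a$, so the difference is not identically zero in $D$.

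Otherwise, the difference is $2\sum_ac_aK_a$ for some nonzero $c\in\{0,\pm1\}^\ell$, and it is nonzero by (A1).

We can therefore choose a real $D$ at which all these finitely many differences are nonzero. For large $\lambda$, the even and odd spectra are then disjoint, and $R\neq0$. ∎

## Appendix B: Absence of nonzero eigenvalues

Suppose $\mathcal L$ has an eigenvalue $\nu\ne0$. We construct an operator that is nearly conserved but differs from its mirror image, contradicting Eq. (11).

*A unitary eigenoperator.* This first step is standard; compare Ref. [18]. Choose a local $A_0$ such that $A_0\Omega$ overlaps the eigenspace. Let $u\in\mathcal M$ be a weak limit point, as $T\to\infty$, of

$$
\frac1T\int_0^Te^{-i\nu t}\tau_t(A_0)\,dt .
$$

Then $u\Omega\ne0$ by the mean ergodic theorem, and $\tau_t(u)=e^{i\nu t}u$.

The vectors $u^\dagger u\Omega$ and $uu^\dagger\Omega$ lie in $\ker\mathcal L=\mathbb C\Omega$. Since $\Omega$ is separating, both $u^\dagger u$ and $uu^\dagger$ are scalars, and we may normalize $u$ to be unitary. The vectors $u\Omega$ and $u^\dagger\Omega$ have eigenvalues $\nu$ and $-\nu$, so they are orthogonal. Equation (14) gives $\omega(u^\dagger Yu)=\omega(Y)$.

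Write $\|Y\|_\omega=\|Y\Omega\|$ and fix $\eta=1/20$. Kaplansky's density theorem provides a local $A$ with

$$
\|A\|\le1,\qquad\|A-u\|_\omega\le\eta,\qquad\|A^\dagger-u^\dagger\|_\omega\le\eta. \tag{B1}
$$

In the $n$th approximation, put $B=\rho_nA$ and $X=A^\dagger B$. Then $\rho_nX=X^\dagger$. Below, $o(1)$ refers to $n\to\infty$ and is uniform in $0\le t\le T_n$.

*The operator $X$ is nearly conserved.* Applying Eq. (13) to $Y^\dagger Y$ gives

$$
\|\rho_nY\|_\omega=\|Y\|_\omega+o(1) \tag{B2}
$$

uniformly for bounded $Y$ supported in $\Lambda_n$. Equations (10) and (B1) give

$$
\|\sigma_t(A)-e^{i\nu t}A\|_\omega\le2\eta+o(1),\qquad
\|\sigma_t(A^\dagger)-e^{-i\nu t}A^\dagger\|_\omega\le2\eta+o(1).
$$

By Eq. (B2), the same bounds hold with $B$ in place of $A$.

If $\|Y\|\le2$, then $\|YA\|_\omega\le\|Yu\|_\omega+2\eta=\|Y\|_\omega+2\eta$. For $Y$ supported in $\Lambda_n$, reflecting this inequality gives

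$$
\|YB\|_\omega\le\|Y\|_\omega+2\eta+o(1).
$$

Now use the identity

$$
\sigma_t(X)-X=\sigma_t(A^\dagger)\big[\sigma_t(B)-e^{i\nu t}B\big]+\big[e^{i\nu t}\sigma_t(A^\dagger)-A^\dagger\big]B .
$$

It yields $\|\sigma_t(X)-X\|_\omega\le6\eta+o(1)$. By Eq. (B2), the same bound holds for $\rho_nX$. Averaging over $t$ and using Eq. (11), we obtain

$$
\|X-\rho_nX\|_\omega\le12\eta+o(1). \tag{B3}
$$

*The operator $X$ differs from its mirror image.* The supports of $A$ and $B$ separate as $n\to\infty$. Equations (6) and (13) therefore give

$$
\|X-X^\dagger\|_\omega^2\longrightarrow2\,\omega(AA^\dagger)\,\omega(A^\dagger A)-2|\omega(A^2)|^2 .
$$

By Eq. (B1), both $\omega(AA^\dagger)$ and $\omega(A^\dagger A)$ are at least $(1-\eta)^2$. Also $|\omega(A^2)|=|\langle A^\dagger\Omega,A\Omega\rangle|\le2\eta$.

The limit is thus at least $2(1-\eta)^4-8\eta^2>1.6$. Equation (B3) bounds it by $144\eta^2=0.36$, a contradiction. ∎

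## Appendix C: Almost every phase

We prove Theorem 2. The use of a generic continuous profile follows the single-particle approach of Ref. [19].

Call a symmetric block *admissible* if $2\ell+1$ is prime, its data are rational, and it satisfies the hypothesis of Lemma 1 or Lemma 2, according to $S$. There are countably many admissible blocks. After excluding a countable set of $b$, or a null set of $(b,D,\lambda)$, all of them are parity split.

*Flattening the profiles.* Fix $n$ and $(f,g)\in\mathcal X$. By Vinogradov's theorem, there are arbitrarily large $\ell$ with $2\ell+1$ prime and $2\pi\ell\alpha$ arbitrarily close to a zero of $f$. We take $\ell\ge\max(20,4n+4)$.

The golden ratio satisfies $\operatorname{dist}(k\alpha,\mathbb Z)\ge1/(3|k|)$ for $k\neq0$. The points $2\pi k\alpha$ with $|k|\le\ell$ are therefore more than $1/\ell$ apart on the circle. The same is true of the points $2\pi(j-\frac12)\alpha$ with $1-\ell\le j\le\ell$.

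Let $I=(-\frac1{4\ell},\frac1{4\ell})$. Modify $f$ to be constant on each interval $I+2\pi k\alpha$, with value zero for $k=\pm\ell$. Modify $g$ to be constant on each interval $I+2\pi(j-\frac12)\alpha$. Choose the constants close to the original values so that they form an admissible block. This is possible because admissibility excludes only the zeros of finitely many nonzero polynomials.

Interpolate within the concentric intervals of twice the length, preserving evenness and $|f|\le\Gamma$. By uniform continuity, the modified pair can be made arbitrarily close to $(f,g)$.

*A positive fraction of phases.* For every $\delta$ in

$$
\Theta=\bigcup_{\ell/4\le c\le\ell/2}(I-2\pi c\alpha),
$$

the modified chain contains this same block, centered on some bond $c$ and with vanishing end couplings. The intervals in the union are disjoint, so

$$
|\Theta|\ge\frac{\ell/4-1}{2\ell}\ge\frac1{10}.
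$$

By Lemma 3, all pairs in a neighborhood of the modified pair have an $n$th mirror approximation for every $\delta\in\Theta$. For each $n$, we have thus found a dense open subset of $\mathcal X$ on which an $n$th approximation exists for a set of phases $\Theta_n$ of measure at least $1/10$.

*Full measure.* Take $(f,g)$ in the intersection of these dense open sets. The phases belonging to infinitely many $\Theta_n$ form a set of measure at least $1/10$. Each such phase has mirror approximations of every order.

Replacing $\delta$ by $\delta\pm2\pi\alpha$ translates the Hamiltonian by one site, and turns an $(n+1)$th approximation into an $n$th one. The property of having approximations of every order is therefore invariant under this irrational rotation. By ergodicity of the rotation, it holds for almost every $\delta$. The Proposition completes the proof. ∎
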